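\documentclass[runningheads]{llncs}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\ee}{{\rm e}}
\newcommand{\crn}{{\rm cr}}
\newcommand{\Le}{{\sf L}}
\newcommand{\Ri}{{\sf R}}

\begin{document}

\title{A Sharp Crossing Lemma for Non-homotopic Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A multigraph drawn in the plane is {\em non-homotopic} if no edge can be deformed into another edge, or to a point, without moving across a vertex. Pach, Tardos, and T\'oth asked how few crossings such a drawing with $n$ vertices and $m$ edges can have. Hubard and Parlier found the order of magnitude when $m$ is at least exponential in $\sqrt n$. We prove that the minimum is
$\left(\frac1{2\pi^2}+o(1)\right)\frac{m^2}{n-1}\ln^2\frac mn$
whenever $m/n\to\infty$, uniformly in $n\ge2$. For fixed $n$, we also determine the second term. Finally, we show that if at most $k$ crossings are allowed between any two edges, and of any edge with itself, then the maximum number of edges is $\exp((\pi+o(1))\sqrt{(n-1)k})$ as $k/n\to\infty$.
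\end{abstract}

\section{Introduction}\label{intro}

By the {\em crossing lemma} of Ajtai, Chv\'atal, Newborn, Szemer\'edi~\cite{ACNS82} and Leighton~\cite{L83}, every drawing of a simple graph with $n$ vertices and $m>4n$ edges has $\Omega(m^3/n^2)$ crossings. Parallel edges can be drawn side by side, so any version for multigraphs needs a further hypothesis. Sz\'ekely~\cite{Sz97} bounded the multiplicities of the edges, and several conditions on the drawing are surveyed in~\cite{T25}. Pach, Tardos, and T\'oth~\cite{PTT22} assumed only that no two edges are homotopic. The purpose of this paper is to find the crossing lemma for their setting, together with its best asymptotic constant.
\smallskip

We use the definitions of~\cite{PTT22}. A {\em topological multigraph} $G$ consists of a finite set $V\subset\RR^2$ of vertices and a set of edges. An edge is a continuous curve $e\colon[0,1]\to\RR^2$ such that $e(t)\in V$ exactly for $t=0$ and $t=1$. Loops and self-intersections are allowed, and an edge is identified with its reverse. A {\em crossing} is a two-element set $\{(e,t),(e',t')\}$ with $0<t,t'<1$ and $e(t)=e'(t')$. We write $\crn(G)$ for the number of crossings.

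Two edges are {\em homotopic} if one can be deformed into the other, with the endpoints fixed, so that no intermediate curve has a vertex in its interior. A loop that can be deformed in this way to a constant curve is {\em trivial}. If $G$ has neither homotopic edges nor trivial loops, it is {\em non-homotopic}. Let $\crn(n,m)$ be the least value of $\crn(G)$ over all non-homotopic multigraphs with $n\ge2$ vertices and $m$ edges. Throughout, we put
$$\lambda=\ln\frac mn\qquad\mbox{and}\qquad\ln^+x=\max(\ln x,0).$$
Implied constants are absolute, unless a subscript indicates otherwise.
\smallskip

The journal version of~\cite{PTT22} (see also~\cite{T25}) shows that, for $m>5n$,
\begin{equation}\label{ptt}
\frac1{40}\frac{m^2}n\le\crn(n,m)\le100\frac{m^2}n\log_2^2\frac mn,
\end{equation}
and that $\crn(n,m)/m^2\to\infty$ for fixed $n$. Using circle packings on hyperbolic surfaces, Hubard and Parlier~\cite{HP25} proved that, for $m\ge\ee^6n$,
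\begin{equation}\label{hp}
\crn(n,m)\ge\frac{m^2}{512(n-1)}\left((\lambda-6)^2-256(n-1)\right).
\end{equation}
(This is their theorem for the sphere, with the point at infinity as an extra vertex.) It settles the order of magnitude for fixed $n$, but the right-hand side is positive only if $m>n\ee^{6+16\sqrt{n-1}}$. They also improved the constant in the upper bound, leaving a gap of a factor of about $1000$.

Our first theorem removes the exponential threshold from (\ref{hp}) and replaces $512$ by $2\pi^2\approx19.74$.

\begin{theorem}\label{lower}
There is a constant $C$ such that for all $n\ge2$ and $m>5n$,
$$\crn(n,m)\ge\frac{m^2}{2\pi^2(n-1)}\left(\lambda^2+2\lambda\ln\lambda+2\lambda\ln^+\frac\lambda n-C\lambda\right).$$
\end{theorem}

The constant $2\pi^2$ is best possible, for every $n$.

\begin{theorem}\label{upper}
There is a constant $C$ such that for all $n\ge2$ and $m>5n$,
$$\crn(n,m)\le\frac{m^2}{2\pi^2(n-1)}\left(\lambda^2+4\lambda\ln\lambda+C\lambda\right).$$
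\end{theorem}

The next statement follows at once from these two bounds, together with the lower bound in (\ref{ptt}) for bounded $m/n$.

\begin{theorem}\label{main}
We have $\crn(n,m)=\Theta\big(\frac{m^2}n\ln^2\frac mn\big)$ in the whole range $n\ge2$, $m>5n$. If $m/n\to\infty$, then, uniformly in $n$,
$$\crn(n,m)=\left(\frac1{2\pi^2}+o(1)\right)\frac{m^2}{n-1}\ln^2\frac mn.$$
For fixed $n$, we have
$$\crn(n,m)=\frac{m^2}{2\pi^2(n-1)}\big(\ln m+2\ln\ln m+O_n(1)\big)^2.$$
\end{theorem}

\noindent If $n$ is large compared to $\lambda$, our bounds only place the coefficient of the second term, $\lambda\ln\lambda$, between $2$ and $4$.
\smallskip

The same methods apply to a second question, whose history goes back to Juvan, Malni\v c, and Mohar~\cite{JMM96}; see~\cite{T25}.

\begin{problem}
How large is the maximum number $g(n,k)$ of edges of a non-homotopic multigraph on $n$ vertices in which any two edges cross at most $k$ times, and every edge crosses itself at most $k$ times?
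\end{problem}

Gir\~ao, Illingworth, Scott, and Wood~\cite{GISW24} proved $g(n,k)\le6^{13n(k+1)}$, and Hubard and Parlier~\cite{HP25} obtained $g(n,k)\le n\ee^{24\sqrt{(n-1)(k+1)}+6}$. For related bounds with $n$ fixed, see~\cite{AS18,BOSV21}. We find the right constant in the exponent.

\begin{theorem}\label{kupper}
There is a constant $C$ such that for all $n\ge2$ and $k\ge1$,
$$g(n,k)\le Cn\,\ee^{\pi\sqrt{(n-1)k}}.$$
\end{theorem}

\begin{theorem}\label{klower}
If $k/n\to\infty$, then, uniformly in $n\ge2$,
$$\ln g(n,k)=(\pi+o(1))\sqrt{(n-1)k}.$$
\end{theorem}

To prove Theorem~\ref{lower}, we describe each edge by its left and right turns in a fixed triangulation. If there are few crossings, then these turns can be predicted well, and this is impossible for a large number of distinct edges. Reading crossings from such sequences is classical~\cite{BS84,CL87}, and Torkaman~\cite{To26} showed that geodesic currents with small self-intersection number have small entropy. The argument closest to ours is that of Parlier~\cite{P26}. He counts multicurves of bounded length and self-intersection number by ordering the strands along each directed edge of a trivalent spine, observing that inversions of the resulting binary words are crossings, and counting integer partitions. We use the same ordering and the same inversions. In place of counting, we use an inequality for a single drawing, which involves no lengths and takes the ends of the edges into account. Its weights correspond to the limit shape of a random partition~\cite{V96}.

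Theorem~\ref{upper} is proved with random hyperbolic geodesics. Their intersection statistics are well known~\cite{La14}, and were used for counting curves in~\cite{AS18,P26}. That hyperbolic geodesics give the right order of magnitude was noted in~\cite{HP25}.
\smallskip

Section~\ref{sec:lower} contains the proof of Theorem~\ref{lower}, and Section~\ref{sec:upper} that of Theorem~\ref{upper}. Theorems~\ref{kupper} and~\ref{klower} are deduced in Section~\ref{sec:k}. Some standard topological facts are verified in the Appendix.

\section{Predicting the Turns---Proof of Theorem~\ref{lower}}\label{sec:lower}

After applying a homeomorphism of the plane, we may assume that the $n$ vertices lie on the horizontal axis. The surface $S=\RR^2\setminus V$ is a sphere with $n+1$ punctures, and the axis cuts it into two $(n+1)$-gons. Triangulate both by diagonals. We obtain $2(n-1)$ triangles with $3(n-1)$ {\em sides} altogether.

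Regard each triangle as an ideal hyperbolic triangle, and glue neighboring ones so that their inscribed circles touch. Then $S=\HH/\Gamma$ is a complete hyperbolic surface with a cusp at each puncture, where $\HH$ is the hyperbolic plane and $\Gamma$ is the fundamental group of $S$. The triangulation lifts to a tiling of $\HH$ by ideal triangles, whose dual graph is a tree. The corners of the tiles are the {\em ideal vertices}; they lie on the boundary circle of $\HH$. For background on hyperbolic geometry, see~\cite{B83}. By a {\em lift} of an edge we mean a lift of its interior to $\HH$.

\begin{lemma}\label{lift}
{\rm (i)} Each end of a lift of an edge converges to an ideal vertex. The two endpoints coincide if and only if the edge is a trivial loop. Two edges are homotopic if and only if they have lifts with the same endpoints.

{\rm (ii)} Let $G$ be a non-homotopic multigraph with $m$ edges. Call the hyperbolic line joining the endpoints of a lift of an edge a {\em chord}. Then $\Gamma$ acts freely on the chords, with $m$ orbits, and $\crn(G)$ is at least the number of $\Gamma$-orbits of unordered pairs of chords that cross in $\HH$.
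\end{lemma}

We postpone the proof to the Appendix. The next lemma, a variant of Kraft's inequality, says that many distinct words cannot all be predicted well.

\begin{lemma}\label{kraft}
Assign a number $0<p(u)<1$ to each finite word $u$ over $\{\Le,\Ri\}$. Define
$$P(\emptyset)=1,\qquad P(u\Le)=P(u)p(u),\qquad P(u\Ri)=P(u)(1-p(u)),$$
and let $Q(u)=\min(P(u\Le),P(u\Ri))$. Then any $r$ distinct words $w_1,\dots,w_r$ satisfy $\prod_iQ(w_i)\le1/r!$.
\end{lemma}

\noindent{\bf Proof.} Suppose that $Q(w_1)\ge\dots\ge Q(w_r)$, and fix $j$. The prefixes of the words $w_i\Le$ and $w_i\Ri$, $i\le j$, form a rooted tree in which at least $j$ nodes have two children. This tree has more than $j$ leaves, and $P\ge Q(w_j)$ at each leaf. The values of $P$ at the leaves add up to at most $1$. Hence, $Q(w_j)\le1/j$. \hfill$\Box$
\medskip

Let $\varphi(t)=\ln(1+\ee^{-t})$. This function is convex, and it satisfies
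$$\varphi(-t)=\varphi(t)+t,\qquad \ee^{-\varphi(t)}+\ee^{-\varphi(-t)}=1,\qquad\int_0^\infty\varphi=\sum_{j\ge1}\frac{(-1)^{j-1}}{j^2}=\frac{\pi^2}{12}.$$
The following inequality is the source of the constant in Theorem~\ref{lower}.

\begin{lemma}\label{gate}
Let $K>0$, let $a_i,b_i\ge0$ for $1\le i\le s$, and put $A=\sum a_i$, $B=\sum b_i$,
\begin{equation}\label{ti}
t_i=\frac1K\Big(\sum_{j<i}a_j-\sum_{j>i}b_j+\frac{a_i-b_i}2\Big).
\end{equation}
Then $\sum_i\big(a_i\varphi(t_i)+b_i\varphi(-t_i)\big)$ is at most
$$\frac{\pi^2K}6-\frac K2\big(\ee^{-A/K}+\ee^{-B/K}\big)+\frac1K\sum_{i<j}a_ib_j+\frac1{2K}\sum_ia_ib_i.$$
\end{lemma}

\noindent{\bf Proof.} The sum in question equals $\sum_i(a_i+b_i)\varphi(t_i)+\sum_ib_it_i$. Cut $[-B/K,A/K]$ into consecutive intervals of lengths $(a_i+b_i)/K$. The midpoint of the $i$th interval is $t_i$. Writing $F(x)=\int_0^x\varphi$, we obtain by convexity that
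$$\sum_i(a_i+b_i)\varphi(t_i)\le K\int_{-B/K}^{A/K}\varphi=KF(A/K)+KF(B/K)+\frac{B^2}{2K}.$$
On the other hand, (\ref{ti}) gives
$$\sum_ib_it_i=\frac1K\sum_{i<j}a_ib_j+\frac1{2K}\sum_ia_ib_i-\frac{B^2}{2K}.$$
Since $\varphi(t)\ge\ee^{-t}/2$ for $t\ge0$, we have $F(x)\le\pi^2/12-\ee^{-x}/2$ for $x\ge0$. Adding the two displayed formulas completes the proof. \hfill$\Box$

\begin{lemma}\label{key}
Let $G$ be a non-homotopic multigraph with $n\ge2$ vertices and $m>3n$ edges. For every positive integer $K$, we have
$$\crn(G)\ge K(m-3n)\Big(\ln K+\ln^+\frac K{2m}\Big)-5Km-\frac{\pi^2(n-1)}2K^2.$$
\end{lemma}

\noindent{\bf Proof.} Delete the at most $3(n-1)$ edges whose chords are sides of the tiling. Take each remaining chord with both of its directions. The directed chords form $N$ orbits, where $2(m-3n)\le N\le2m$.

A {\em gate} is a side of the tiling, together with a direction in which to cross it. The group $\Gamma$ acts freely on the gates, with $6(n-1)$ orbits. Sums over $\sigma$ will run over a fixed set of representatives of these orbits. A directed chord passes through a finite, nonempty sequence of gates, so only finitely many chords pass through each gate.

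Given a gate $\sigma$, place $\HH$ in the half-plane model, preserving the orientation, so that $\sigma$ joins $0$ to $\infty$ and leads into the triangle $\Delta_\sigma$ with corners $0,1,\infty$. A directed chord through $\sigma$ runs from some $\xi<0$ to some $\eta>0$. We say that it {\em turns left}, {\em turns right}, or {\em stops} at $\sigma$ if $\eta>1$, $\eta<1$, or $\eta=1$, respectively. Let $A_\sigma$, $B_\sigma$, and $c_\sigma$ be the numbers of directed chords of these three kinds. Let $d_\sigma$ be the number of undirected chords that cross both of the other two sides of $\Delta_\sigma$. If $\sigma$ runs over the three gates into a triangle, then the six numbers $A_\sigma,B_\sigma$ are the three numbers $d_\sigma$, each taken twice. Also, each directed chord stops exactly once. Thus,
\begin{equation}\label{sums}
\sum_\sigma\big(\ee^{-A_\sigma/K}+\ee^{-B_\sigma/K}\big)=2\sum_\sigma\ee^{-d_\sigma/K},\qquad\sum_\sigma c_\sigma=N.
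\end{equation}

{\em Step 1: Bundles and blocks.} The directed chords whose first gate is $\sigma$ have a common initial point. Their number is $c_{\bar\sigma}$, where $\bar\sigma$ is the reverse of $\sigma$. Order them by their terminal points, and cut this list into $\lceil c_{\bar\sigma}/K\rceil$ intervals of size at most $K$, called {\em bundles}. We do this in a $\Gamma$-invariant way.

Now list all directed chords through a gate $\sigma$ in decreasing order of $\xi$, breaking ties in increasing order of $\eta$. Those with the same $\xi$ have the same first gate: it leaves the triangle with corner $\xi$ that is nearest to $\Delta_\sigma$ in the dual tree. Hence, the members of one bundle that pass through $\sigma$ are consecutive in the list. We call them a {\em block}. Suppose that in the $i$th block, $a_i$ chords turn left, $b_i$ turn right, and $\varepsilon_i\in\{0,1\}$ stop. Put
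$$I_\sigma=\sum_{i<j}(a_ib_j+a_i\varepsilon_j+\varepsilon_ib_j),\qquad J_\sigma=\sum_ia_ib_i.$$
Two members of a bundle have only one last common gate. Therefore,
\begin{equation}\label{J}
\sum_\sigma J_\sigma\le NK/2.
\end{equation}

{\em Step 2: Finding crossings.} We claim that
\begin{equation}\label{I}
\sum_\sigma I_\sigma+2\sum_\sigma c_\sigma d_\sigma\le2\,\crn(G).
\end{equation}
Each pair counted by $I_\sigma$ consists of a chord $\xi\eta$ and a later chord $\xi'\eta'$ with $\eta'<\eta$. By the choice of the order, $\xi'<\xi<0<\eta'<\eta$, so the two chords cross. The sides crossed by both of them form a path in the dual tree, and $\sigma$ is the last gate of this path in one of its two directions. Thus, a pair is counted in this way at no more than two gates.

A chord counted by $c_\sigma$ joins some $\xi<0$ to $1$, while a chord counted by $d_\sigma$ has one endpoint in $(0,1)$ and the other in $(1,\infty)$. These two chords also cross. No side is crossed by both, so this pair is not counted by any $I_\tau$. The only triangle whose interior meets both chords is $\Delta_\sigma$, and only one of them ends at a corner of it. Hence, the pair determines $\sigma$. Now (\ref{I}) follows from Lemma~\ref{lift}(ii).
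\smallskip

{\em Step 3: The cost is small.} At each gate $\sigma$, define $t_i$ by (\ref{ti}). A member of the $i$th block {\em pays} $\varphi(t_i)$ at $\sigma$ if it turns left, $\varphi(-t_i)$ if it turns right, and the larger of these two numbers if it stops. Let $W_\sigma$ be the total amount paid at $\sigma$, and let $W=\sum_\sigma W_\sigma$.

As $|a_i-b_i|\le K$, a member of the $i$th block that stops pays at most
$$|t_i|+\ln2\le\frac1K\Big(\sum_{j<i}a_j+\sum_{j>i}b_j\Big)+2.$$
Together with Lemma~\ref{gate}, this yields
$$W_\sigma\le\frac{\pi^2K}6-\frac K2\big(\ee^{-A_\sigma/K}+\ee^{-B_\sigma/K}\big)+\frac{I_\sigma}K+\frac{J_\sigma}{2K}+2c_\sigma.$$
Summing over $\sigma$ and using (\ref{sums}), (\ref{J}), and (\ref{I}), we get
$$W\le\pi^2(n-1)K+\frac{2\,\crn(G)}K+3N-\sum_\sigma\Big(K\ee^{-d_\sigma/K}+\frac{2c_\sigma d_\sigma}K\Big).$$
From now on, we omit the terms with $c_\sigma=0$. Apply the inequality $\ee^y\ge2y$ with $y=\ln(K/c_\sigma)-d_\sigma/K$. It shows that the term of $\sigma$ in the last sum is at least $2c_\sigma\ln(K/c_\sigma)$. All terms are positive, so
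\begin{equation}\label{Wup}
W\le\pi^2(n-1)K+\frac{2\,\crn(G)}K+3N-2\sum_\sigma c_\sigma\ln^+\frac K{c_\sigma}.
\end{equation}

{\em Step 4: The cost is large.} The bundles that start at the representative gates contain exactly one directed chord from each orbit. The payments are $\Gamma$-invariant, and $\Gamma$ acts freely on gates and on chords. Hence, $W$ is also the total amount paid by the members of these bundles, at all gates through which they pass.

Fix such a bundle, of size $r$. Every word $u$ over $\{\Le,\Ri\}$, read as a sequence of turns, leads from the first gate of the bundle to some gate. If the bundle forms the $i$th block there, put $p(u)=\ee^{-\varphi(t_i)}$. If none of its members passes there, put $p(u)=1/2$. A member whose sequence of turns is $w$ pays exactly $-\ln Q(w)$ in total, and different members have different sequences. By Lemma~\ref{kraft}, the bundle pays at least $\ln r!\ge r(\ln r-1)$.

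If $c>0$ chords are divided into $\lceil c/K\rceil$ bundles, then the average size of a bundle is at least $\frac12\min(c,K)$. By the convexity of $r\ln r$, we conclude that
\begin{equation}\label{Wlow}
W\ge\sum_\sigma c_\sigma\big(\ln\min(c_\sigma,K)-2\big).
\end{equation}
Observe that $\ln\min(c,K)+2\ln^+(K/c)=\ln K+\ln^+(K/c)$, and that $c_\sigma\le2m$. Comparing (\ref{Wup}) and (\ref{Wlow}), we obtain
$$N\Big(\ln K+\ln^+\frac K{2m}\Big)\le\pi^2(n-1)K+\frac{2\,\crn(G)}K+5N.$$
Since $2(m-3n)\le N\le2m$, the lemma follows. \hfill$\Box$
\medskip

\noindent{\bf Proof of Theorem~\ref{lower}.} Put
$$K=\Big\lceil\frac{m\lambda}{\pi^2(n-1)}\Big\rceil,\qquad y=\frac{\pi^2(n-1)K}m,\qquad\mu=\lambda+\ln\lambda+\ln^+\frac\lambda n.$$
Then $\lambda\le y\le\lambda+2$ and $\ln K+\ln^+\frac K{2m}\ge\mu-6$. Moreover, $n\mu/m=\mu\ee^{-\lambda}=O(1)$. By Lemma~\ref{key},
$$\frac{2\pi^2(n-1)}{m^2}\,\crn(n,m)\ge2y(\mu-O(1))-y^2\ge2\lambda\mu-\lambda^2-O(\lambda),$$
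which is the required inequality. \hfill$\Box$

\section{Random Geodesics---Proof of Theorem~\ref{upper}}\label{sec:upper}

Most of the work concerns two vertices, $o=(0,0)$ and $v=(1,0)$. Here the two triangles of Section~\ref{sec:lower} are the half-planes above and below the axis. Their sides are the intervals $\alpha=(-\infty,0)$, $\beta=(0,1)$, and $\gamma=(1,\infty)$ of the axis, with $\alpha$ opposite to $v$. The {\em word} of a curve transversal to the axis is the sequence of sides that it crosses. A word is {\em reduced} if no two consecutive letters are equal. A loop at $v$ is {\em admissible} if its word is reduced, and starts and ends with $\alpha$.

A lift of an admissible loop follows a path in the dual tree, and its endpoints are opposite to the first and last sides that it crosses. Hence, it crosses the same sides as the line joining its endpoints. By Lemma~\ref{lift}, admissible loops are nontrivial, and homotopic admissible loops have the same word, up to reversal.
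\smallskip

We now change the metric. Let $h\ge6$ be an integer, and let $T$ be the equilateral hyperbolic triangle with angles $\pi/h$. Its area is $\pi(1-3/h)\ge\pi/2$. Its circumradius $\rho$ satisfies $\cosh\rho=\cot\frac\pi3\cot\frac\pi{2h}\le h/2$, so $\rho\le\ln h$. The triangle $T$ lies in an ideal triangle with the same center, and the points of the latter at distance at least $r$ from the center have area $O(\ee^{-r})$. It follows that the inradius of $T$ is at most $\frac12\ln3<1$, and that the mean distance of a point of $T$ from the center is $O(1)$.

Glue two copies of $T$ along their boundaries, and identify the resulting sphere $X$ with $\RR^2\cup\{\infty\}$, so that the copies become the two half-planes and the corners become $o$, $v$, and $\infty$. We take this identification to be smooth off the corners, and to make the geodesics from $v$ straight near $v$. The reflections in the sides of $T$ generate a tiling of $\HH$ by copies of $T$, and $X$ is the quotient of $\HH$ by the orientation-preserving part of this reflection group. In the next construction and in Lemma~\ref{random}, lifts and tiles refer to this tiling.

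Let $L>2\ln h$. Choose a point of $X$ uniformly with respect to area, choose a uniformly random direction there, and draw the geodesic {\em segment} of length $L$ in this direction. The geodesic flow preserves this distribution, so both endpoints are uniformly distributed. The segment crosses at least one side, and its word is reduced. We join each endpoint $z$ to $v$ by a {\em tail}, as follows. If the side crossed nearest to this end of the segment is $\alpha$, the tail is the geodesic from $z$ to $v$ in the triangle containing $z$. Otherwise, it is the geodesic from $z$ that crosses $\alpha$ once and reaches $v$ in the other triangle. This geodesic exists, because the union of two adjacent tiles is convex.

The result is an admissible loop at $v$, which we call the {\em random loop}. The sides and the two endpoints of the segment cut it into geodesic {\em pieces}. We disregard events of probability zero, such as the segment hitting a corner, or two pieces overlapping. In particular, two pieces meet at most once.

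\begin{lemma}\label{random}
There is an absolute constant $C_0$ with the following properties.

{\rm (i)} The random loop has at most $C_0h^2L$ pieces.

{\rm (ii)} It belongs to any given homotopy class with probability at most $C_0\ee^{-L}$.

{\rm (iii)} The expected number of crossings between two independent random loops is at most
$$\frac{L(L+4\ln h+C_0)}{\pi^2(1-3/h)}+16.$$
\end{lemma}

\noindent{\bf Proof.} (i) The tiles met by a geodesic of length $1$ lie in a disc of radius $1+2\ln h$, whose area is $O(h^2)$. So there are $O(h^2)$ of them. The two tails have at most four pieces altogether.
\smallskip

(ii) The homotopy class leaves at most $8$ possibilities for the word of the segment. Fix one of them, and condition on the initial point of the segment. Fix a lift $z$ of this point. The word determines the tile $T'$ in which the lifted segment must end. The endpoint is uniformly distributed on the circle of radius $L$ about $z$, which has length $2\pi\sinh L$. So it suffices to show that the part of this circle in $T'$ has length $O(1)$.

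Every point of $T'$ is within distance $1$ of one of the three lines bounding $T'$. Consider one of these lines, at distance $\delta$ from $z$, and parametrize it by the signed distance $t$ from the foot of the perpendicular from $z$. The distance $d$ of the point $t$ from $z$ satisfies $\cosh d=\cosh\delta\cosh t$, so $d=\delta+|t|+O(1)$. Thus, the points of the line with $|d-L|\le1$ lie in two intervals of length $O(1)$. It follows that the part of our circle in $T'$ is covered by six discs of radius $O(1)$. By convexity, the part of a circle inside a disc is no longer than the perimeter of the disc. This proves (ii).
\smallskip

(iii) Fix a geodesic arc of length $r$ in $X$. The unit tangent vectors whose geodesics cross it within time $L$, counted with multiplicity, have measure $Lr\int_0^{2\pi}|\sin\theta|\,d\theta=4Lr$. (This is the formula of Crofton and Santal\'o~\cite{S76}.) The measure of all unit tangent vectors is $2\pi\cdot2\pi(1-3/h)$. Hence, the random segment crosses the arc
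$\frac{Lr}{\pi^2(1-3/h)}$
times in expectation.

Comparing a tail with the path through the centers of the one or two tiles that it visits, we see that its expected length is at most $\ln h+O(1)$. Apply the formula to the two segments, and to the four pairs formed by the segment of one loop and a tail of the other. The tails of one loop cross those of the other at most $4\cdot4$ times. \hfill$\Box$

\begin{lemma}\label{two}
For every sufficiently large $M$, there is a non-homotopic multigraph $G_M$ on $\{o,v\}$, consisting of $M$ admissible loops at $v$, such that
$$\crn(G_M)\le\frac{M^2}{2\pi^2}\big(\ln^2M+4\ln M\ln\ln M+O(\ln M)\big).$$
The loops are piecewise smooth, their crossings are transversal, and their words have length $O(\ln^3M)$.
\end{lemma}

\noindent{\bf Proof.} Let $h=\lceil\ln M\rceil$, $L=\ln(2C_0M)$, and $M'=M(1+1/\ln M)$. Let $q_\kappa$ be the probability that the random loop belongs to the homotopy class $\kappa$. By Lemma~\ref{random}(ii), $M'q_\kappa\le1$. Select each class $\kappa$ independently with probability $M'q_\kappa$. For each selected class, independently draw one random loop, conditioned to lie in that class. We obtain a non-homotopic multigraph.

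Its number of edges has mean $M'$ and variance at most $M'$. By Chebyshev's inequality, this number is smaller than $M$ with probability at most $2\ln^2M/M$.

Let $E_{\kappa\kappa'}$ be the expected number of crossings between independent random loops conditioned to lie in $\kappa$ and $\kappa'$. By Lemma~\ref{random}(iii), the expected number of crossings between distinct edges is
$$\frac{M'^2}2\sum_{\kappa\ne\kappa'}q_\kappa q_{\kappa'}E_{\kappa\kappa'}\le\frac{M'^2}2\left(\frac{L(L+4\ln h+C_0)}{\pi^2(1-3/h)}+16\right),$$
where the sum runs over ordered pairs. By Lemma~\ref{random}(i), the expected number of self-crossings is $O(M\ln^6M)$. The total obeys the bound in the lemma, even after division by $1-2\ln^2M/M$. Therefore, some outcome with at least $M$ edges obeys it, too. Delete the surplus edges. \hfill$\Box$
\medskip

\noindent{\bf Proof of Theorem~\ref{upper}.} As in~\cite{HP25}, we use one copy of the basic construction for each pair of pants of the punctured plane. Let $M=\lceil m/(n-1)\rceil$, and suppose first that $M$ is large enough for Lemma~\ref{two}. The loops of $G_M$ lie in an annulus centered at $o$. Take $n-1$ copies of $G_M$, scaled from $o$ so that their annuli are disjoint. They share the isolated vertex $o$, so their union has $n$ vertices and at least $m$ edges.

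Edges of different copies have different endpoints, and adding vertices cannot make two edges homotopic or a loop trivial. Hence, $\crn(n,m)\le(n-1)\crn(G_M)$. The theorem follows, because $\ln M=\lambda+O(1)$ and $M=\frac m{n-1}(1+O(\ee^{-\lambda}))$.

If $M$ is too small for Lemma~\ref{two}, replace it by a sufficiently large constant. We get $O(n)$ crossings, which is within the stated bound for a suitable $C$. \hfill$\Box$

\section{Concatenating the Loops\\---Proofs of Theorems~\ref{kupper} and~\ref{klower}}\label{sec:k}

\noindent{\bf Proof of Theorem~\ref{kupper}.} Suppose that $G$ is as in the definition of $g(n,k)$, and has $m$ edges. If $\lambda$ exceeds a suitable absolute constant $\lambda_0$, then Theorem~\ref{lower} and the inequality $\lambda\le m$ give
$$\frac{km(m+1)}2\ge\crn(G)\ge\frac{m^2(\lambda^2+\lambda)}{2\pi^2(n-1)}\ge\frac{m(m+1)\lambda^2}{2\pi^2(n-1)}.$$
Hence, in any case, $\lambda\le\lambda_0+\pi\sqrt{(n-1)k}$. \hfill$\Box$
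\medskip

Lemma~\ref{two} controls the number of crossings of an average pair of edges, but now we have to control every pair. We concatenate loops, as was done in~\cite{PTT22}. Each new edge will run through {\em all} of the old loops, and only the order will vary.
\medskip

\noindent{\bf Proof of Theorem~\ref{klower}.} By Theorem~\ref{kupper}, only the lower bound is needed. Let $M$ be large, orient the loops of $G_M$, and let $D=O(\ln^3M)$ bound the lengths of their words. Take $n-1$ scaled copies of $G_M$ as above. Their vertices $o=v_0,v_1,\dots,v_{n-1}$ lie on the axis in this order.

Add $n$ edges forming a simple closed curve $v_0v_1\dots v_{n-1}v_0$, with their interiors just above the positive axis. They cross each loop $O(D)$ times. The resulting drawing $H$ has at most $(n-1)(\crn(G_M)+O(MD))$ crossings. For $i\ge1$, let $U_i$ be a small disc around $v_i$ in which $H$ consists of distinct radii.

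Choose an ordering of the $M$ loops in each copy. The corresponding {\em tour} starts at $o$ and follows the closed curve, traversing the loops at each $v_i$ in the chosen order. Replace each of its $M+1$ passages through $v_i$ by a detour in $U_i$ that turns counterclockwise around $v_i$ and crosses the axis once or twice. The tour becomes a loop at $o$ that avoids all other vertices.

Outside the discs, draw the tours along slightly shifted parallel copies of the edges of $H$. There, two tours meet only near the crossings of $H$, twice for each crossing. Each detour makes less than two turns, so the detours can be drawn with $O(1)$ crossings for each pair, and $O(1)$ self-crossings each. Therefore, the number of crossings of two tours, or of a tour with itself, is at most
\begin{equation}\label{k}
2\,\crn(H)+O(nM^2)\le(1+o(1))\frac{n-1}{\pi^2}M^2\ln^2M.
\end{equation}
Here and below, $o(1)$ refers to $M\to\infty$ and is uniform in $n$.
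\smallskip

It remains to count homotopy classes. Take the base point of the fundamental group $\Gamma$ above the axis. Then $\Gamma$ is freely generated by $x_0,\dots,x_{n-1}$, where $x_i$ records an upward crossing of the interval $(v_i,v_{i+1})$, and $v_n=\infty$. A tour represents a product $y_1\cdots y_{n-1}$, where $y_i\in\langle x_{i-1},x_i\rangle$ comes from the $i$th copy.

First, $y_i$ takes at least $M!/D^M$ different values. Indeed, keep only the vertices $o$ and $v_i$, and consider the word of this part of the tour over $\{\alpha,\beta,\gamma\}$. It consists of the words of the $M$ admissible loops, alternating with words from $\{\beta,\gamma,\beta\gamma,\gamma\beta\}$. It is reduced, and hence determined by $y_i$. If we also know the sequence of lengths of the words of the loops, then we can read off each of these words. The parity of its position tells us in which half-plane the loop starts. These data determine the homotopy class of each loop, and thus the ordering.

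Second, the product determines all of its factors. The sum of the exponents in $y_i$ is its winding number around $o$. This number $\omega$ is the signed number of crossings of the loops of $G_M$ with $\alpha$, so it depends neither on $i$ nor on the ordering. Consider the homomorphism that sends $x_j$ to $x_{i-1}$ for $j<i$, and to $x_i$ for $j\ge i$. It maps the product to
$x_{i-1}^{(i-1)\omega}\,y_i\,x_i^{(n-1-i)\omega}$,
from which $y_i$ can be recovered.

Third, a tour representing $y\in\Gamma$ has a lift with endpoints $\xi$ and $y\xi$, where $\xi$ is a fixed ideal vertex over $o$ with stabilizer $\langle x_0\rangle$. By Lemma~\ref{lift}, tours representing $y$ and $y'$ can be homotopic as edges only if $y'\in\langle x_0\rangle y^{\pm1}\langle x_0\rangle$. Our products have length at most $R=5nMD$ in the generators, and these two double cosets contain at most $2(2R+1)^2$ elements of length at most $R$.
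\smallskip

Keep one tour from each nontrivial homotopy class. The logarithm of their number is at least
$$(n-1)\ln\frac{M!}{D^M}-O(\ln R)=(1-o(1))(n-1)M\ln M.$$
If $k/n\to\infty$, we can choose $M\to\infty$ so that the right-hand side of (\ref{k}) is at most $k$ and $M\ln M=(\pi-o(1))\sqrt{k/(n-1)}$. This proves the theorem. \hfill$\Box$
\medskip

\noindent{\bf Remark.} Pach, Tardos, and T\'oth~\cite{PTT22} state the problem for oriented loops in a plane with $n$ punctures, based at a further point $x$ and not passing through it, with fewer than $k$ self-crossings and pairwise crossings. Let $f(n,k)$ be the largest size of a pairwise non-homotopic family of this kind. Making $x$ a vertex, we see that $f(n,k)\le2g(n+1,k)+1$. In the other direction, our tours can be started at a point $x$ just above $o$. Hence, as $k/n\to\infty$,
$$(\pi-o(1))\sqrt{(n-1)k}\le\ln f(n,k)\le(\pi+o(1))\sqrt{nk}.$$

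\begin{thebibliography}{99}

\bibitem{ACNS82} Ajtai, M., Chv\'atal, V., Newborn, M., Szemer\'edi, E.: Crossing-free subgraphs. In: Theory and Practice of Combinatorics, North-Holland Math. Stud. {\bf 60}, 9--12 (1982)

\bibitem{AS18} Aougab, T., Souto, J.: Counting curve types. Amer. J. Math. {\bf 140}, 1423--1441 (2018)

\bibitem{B83} Beardon, A.F.: The Geometry of Discrete Groups. Springer (1983)

\bibitem{BS84} Birman, J.S., Series, C.: An algorithm for simple curves on surfaces. J. London Math. Soc. (2) {\bf 29}, 331--342 (1984)

\bibitem{BOSV21} Bla\v zej, V., Opler, M., \v Sileikis, M., Valtr, P.: Non-homotopic loops with a bounded number of pairwise intersections. arXiv:2108.13953 (2021)

\bibitem{CL87} Cohen, M., Lustig, M.: Paths of geodesics and geometric intersection numbers I. In: Combinatorial Group Theory and Topology, Ann. of Math. Stud. {\bf 111}, 479--500 (1987)

\bibitem{GISW24} Gir\~ao, A., Illingworth, F., Scott, A., Wood, D.R.: Non-homotopic drawings of multigraphs. arXiv:2401.10615 (2024)

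\bibitem{HP25} Hubard, A., Parlier, H.: Crossing number inequalities for curves on surfaces. arXiv:2504.00916 (2025)

\bibitem{JMM96} Juvan, M., Malni\v c, A., Mohar, B.: Systems of curves on surfaces. J. Combin. Theory Ser. B {\bf 68}, 7--22 (1996)

\bibitem{La14} Lalley, S.P.: Statistical regularities of self-intersection counts for geodesics on negatively curved surfaces. Duke Math. J. {\bf 163}, 1191--1261 (2014)

\bibitem{L83} Leighton, F.T.: Complexity Issues in VLSI. MIT Press (1983)

\bibitem{PTT22} Pach, J., Tardos, G., T\'oth, G.: Crossings between non-homotopic edges. J. Combin. Theory Ser. B {\bf 156}, 389--404 (2022). Preliminary version: arXiv:2006.14908

\bibitem{P26} Parlier, H.: Counting curves with bounded intersection. arXiv:2610.32723 (2026)

\bibitem{S76} Santal\'o, L.A.: Integral Geometry and Geometric Probability. Addison-Wesley (1976)

\bibitem{Sz97} Sz\'ekely, L.A.: Crossing numbers and hard Erd\H os problems in discrete geometry. Combin. Probab. Comput. {\bf 6}, 353--358 (1997)

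\bibitem{To26} Torkaman, T.: Entropy and self-intersection number of geodesic currents on compact hyperbolic surfaces. arXiv:2604.05174 (2026)

\bibitem{T25} T\'oth, G.: Generalizations of the Crossing Lemma. arXiv:2509.14074 (2025)

\bibitem{V96} Vershik, A.M.: Statistical mechanics of combinatorial partitions, and their limit shapes. Funct. Anal. Appl. {\bf 30}, 90--105 (1996)

\end{thebibliography}

\section*{Appendix}

\subsection*{Proof of Lemma~\ref{lift}}

(i) Each puncture has arbitrarily small {\em cusp neighborhoods}. The preimage of such a neighborhood in $\HH$ is a disjoint union of horodiscs, one at each ideal vertex over the puncture. As the neighborhood shrinks, each horodisc shrinks to its ideal vertex in the disc model. A sufficiently short initial part of an edge lies in any given cusp neighborhood of its endpoint, so its lift lies in a single horodisc. This proves convergence.

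Let $\Phi(s,t)$ be a homotopy between two edges, and lift its restriction to $[0,1]\times(0,1)$. By compactness, $\Phi$ maps $[0,1]\times(0,\delta)$ into a cusp neighborhood if $\delta$ is small. The lift maps this connected set into one horodisc. The same holds at the other end, so we obtain lifts of the two edges with the same endpoints.

Conversely, let $\tilde e$ and $\tilde e'$ be lifts with the same initial point and the same terminal point. Move $\tilde e(t)$ to $\tilde e'(t)$ along a geodesic at constant speed, and project to $S$. As horodiscs are convex, this deformation extends continuously to $t=0$ and $t=1$, and gives a homotopy of the edges.

A trivial loop is homotopic to a loop inside a cusp neighborhood, so the endpoints of its lift coincide. Conversely, suppose that both endpoints of $\tilde e$ are the point $\infty$ of the half-plane model. Then the projections of the curves $\tilde e(t)+{\rm i}s/(1-s)$, $0\le s<1$, shrink the loop to its vertex.
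\smallskip

(ii) By (i), different edges give different orbits of chords. If an element of $\Gamma$ preserves a chord, its square fixes two ideal vertices. Every nontrivial element of $\Gamma$ that fixes an ideal vertex is parabolic, and has no other fixed point. So the square is the identity, and so is the element itself, because $\Gamma$ is torsion-free. Thus, the action is free, and each chord belongs to exactly one lift of an edge.

A crossing $\{(e,t),(e',t')\}$ determines a single $\Gamma$-orbit of pairs of lifts, namely those with $\tilde e(t)=\tilde e'(t')$. If two chords cross, their endpoints alternate on the boundary circle. The corresponding lifts must then meet in $\HH$, say $\tilde e(t)=\tilde e'(t')$. Here $(e,t)\ne(e',t')$, since two lifts of one edge that agree at some parameter are equal. Therefore, every orbit of pairs of crossing chords is determined by some crossing of $G$, and the number of these orbits is at most $\crn(G)$. \hfill$\Box$

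\end{document}
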